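# Nonlinear metric perturbations during reheating

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conservation of super-Hubble perturbations during reheating is known in linear theory and at low orders of the gradient expansion. I prove it for exact solutions of the Einstein equations. The inflaton potential is analytic, with a minimum of any order, and a cosmological constant of either sign is allowed. The initial data are analytic and of long wavelength, with no symmetry and no smallness of amplitude. The solution exists, and its gradient expansion converges, until $k/aH$ reaches a constant that does not depend on the number of oscillations. The nonlinear curvature and tensor perturbations are conserved, and the nonlinear Sasaki–Mukhanov variable has no resonant growth. To all orders in $k/aH$, the oscillating field acts at late times as a perfect fluid.

PACS numbers: 98.80.Cq, 04.20.Ex

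&nbsp;

Inflation [1] predicts the large scale perturbations of the universe only if they survive reheating, when the inflaton oscillates and parametric resonance can be violent [2]. In linear theory this question is posed in terms of the Bardeen parameter and the Sasaki–Mukhanov variable $Q$ [3]. Kodama and Hamazaki [4] treated power law potentials at small finite wavenumber. They showed that $Q$ is not amplified and that the Bardeen parameter is nearly constant away from the zeros of $\dot\phi$ (see also [5]). Bellini [6] added a cosmological constant to the massive model and found a constant amplitude for $Q$, by integrating the infrared equation numerically on a prescribed background. Later linear work covers sub-Hubble scales [7] and the effective fluid description [8].

Beyond linear order, conservation rests on a truncated gradient expansion [9–11], with no bound on the remainder. Barotropic fluids obey an exact conservation law [12], but an oscillating field is barotropic only on average, and its comoving slicing degenerates twice in each period [13]. The theorems known to me for cosmologies driven by an oscillating field assume homogeneity [14]. The stability theorems without symmetry [15] concern potentials with a positive minimum or of exponential form.

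Here I control the full nonlinear equations through an unlimited number of oscillations and e-folds. The main difficulty is that the frequency depends on the amplitude, so neighbouring regions could drift out of phase and produce large gradients. I use a slicing, regular at $\dot\phi=0$, which keeps them in phase.

Set $8\pi G=1$ and write the potential as $V(\phi)+\Lambda$. Assume that $V$ is analytic on an interval $[\phi_-,\phi_+]$ around zero, with $V(0)=0$ and $\phi V_\phi>0$ for $\phi\ne0$. After a choice of the unit of length,

$$V=\frac{\phi^{2n}}{2n}+\lambda\phi^{2n+1}+\dots,\qquad w\equiv\frac{n-1}{n+1},\quad q\equiv\frac{2n-1}{3},\quad \beta_*\equiv\frac{\sqrt3}{n+1},\tag{1}$$

for an integer $n\ge1$. This includes the massive, quartic, Starobinsky and $\alpha$-attractor models. The metric is

$$ds^2=-N^2d\tau^2+\epsilon^{-2}g_{ij}\,dx^idx^j,\qquad x\in\mathbb R^3 .\tag{2}$$

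The fields vary on unit scale in $x$, so $\epsilon$ plays the role of the wavenumber $k$. A prime denotes $\partial_\tau$ and a dot denotes $N^{-1}\partial_\tau$. With $\Pi=\dot\phi$ and $K=K^i{}_i=3H$, the evolution equations are

$$\begin{aligned}
g_{ij}'&=2Ng_{ik}K^k{}_j,\qquad \Pi'=-N(K\Pi+V_\phi)+\epsilon^2\nabla^i(N\nabla_i\phi),\\
(K^i{}_j)'&=N\left[(V+\Lambda)\delta^i_j-KK^i{}_j\right]+\epsilon^2\left[\nabla^i\nabla_jN-NR^i{}_j+N\nabla^i\phi\nabla_j\phi\right],
\end{aligned}\tag{3}$$

where $\nabla$ and $R^i{}_j$ belong to $g$. With $\rho=\Pi^2/2+V$, the constraints are

$$K^2-K^i{}_jK^j{}_i+\epsilon^2R=2(\rho+\Lambda)+\epsilon^2|\nabla\phi|^2,\qquad \nabla_jK^j{}_i-\partial_iK=\Pi\,\partial_i\phi .\tag{4}$$

I fix the slicing through an auxiliary function $b(\tau,x)$, with $b=1$ at the initial time $\tau=1$:

$$N=b^{n-1},\qquad b'=\beta\equiv\frac{b^nK}{n+1}+1-E,\qquad E\equiv b^{2n}\rho .\tag{5}$$

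Without the term $1-E$, this is the comoving lapse of a fluid with pressure $w\rho$. The extra term drives $E$ to one, so that the frequency in $\tau$ becomes the same everywhere. Define

$$B=\frac b\tau,\quad \chi=b\phi,\quad p=b^n\Pi,\quad \gamma_{ij}=b^{-2(n+1)/3}g_{ij},\quad h^i{}_j=b^nK^i{}_j=\frac h3\delta^i_j+\sigma^i{}_j ,\tag{6}$$

with $\sigma$ traceless. Put $U=b^{2n}V(\chi/b)$, so that $E=p^2/2+U$. Then (3) becomes

$$\begin{aligned}
b\gamma_{ij}'&=\gamma_{ik}\sigma^k{}_j+\gamma_{jk}\sigma^k{}_i+\tfrac23(n+1)(E-1)\gamma_{ij},\\
b(h^i{}_j)'&=(n\beta-h)h^i{}_j+(U+\Lambda b^{2n})\delta^i_j+f^i{}_j,\\
\chi'&=p+\beta\chi/b,\qquad p'=-U_\chi+(n\beta-h)p/b+f_0/b^2 .
\end{aligned}\tag{7}$$

All spatial derivatives are contained in $f=(f^i{}_j,f_0)$:

$$f^i{}_j=\epsilon^2b^{n+1}\left[\nabla^i\nabla_jN-NR^i{}_j+N\nabla^i\phi\nabla_j\phi\right],\qquad f_0=\epsilon^2b^{n+2}\nabla^i(N\nabla_i\phi).\tag{8}$$

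The separate universe approximation is $f=0$. The gradient expansion is the expansion in the factor $\epsilon^2$ of (8), at fixed initial data. With $a=(\det g)^{1/6}$, the quantities of interest are

$$\Gamma_{ij}=\rho^{\frac{2}{3(1+w)}}g_{ij}=E^{\frac{n+1}{3n}}\gamma_{ij},\qquad \zeta=\frac16\ln\det\Gamma=\ln a+\frac{\ln\rho}{3(1+w)} .\tag{9}$$

Here $\zeta$ is the nonlinear curvature perturbation of the $\delta N$ formalism [9]. The unimodular part of $\Gamma$ carries the tensor modes.

Now I specify the data $z=(g_{ij},K^i{}_j,\phi,\Pi)$ at $\tau=1$. Let $\mathcal K$ be any compact set of real values of $z$, with $g$ positive definite and $g_{ik}K^k{}_j$ symmetric, on which

$$K>0,\quad K^2-K^i{}_jK^j{}_i=2\rho,\quad \phi_-<\phi<\phi_+,\quad 0<\rho<\min V(\phi_\pm).\tag{10}$$

The field need not have begun to oscillate. Call $z(x)$ *$r$-admissible* if it is a real initial data set solving (4) and extends holomorphically to $|\mathrm{Im}\,x|<2$, with values within distance $r$ of $\mathcal K$. The width of the strip is only a normalization, since a dilation of $x$ changes $\epsilon$ by a constant factor.

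Such data can have large amplitude. Take any uniformly positive metric $g_{ij}(x)$ that is bounded and holomorphic on some strip. Take constants $\phi_0,H_0$ with $V(\phi_0)<3H_0^2<\min V(\phi_\pm)$. Then

$$\phi=\phi_0,\qquad K^i{}_j=H_0\delta^i_j,\qquad \Pi^2=6H_0^2-2V(\phi_0)-2\Lambda+\epsilon^2R$$

solve (4) exactly. After a dilation they are admissible for a suitable $\mathcal K$ and all small $\epsilon$ and $\Lambda$.

The cosmological constant must be small initially, but it may dominate later. Let $b_\Lambda$ be the analytic solution of the averaged Friedmann equation

$$b_\Lambda'^{\,2}=\beta_*^2\left(1+\Lambda b_\Lambda^{2n}\right),\qquad b_\Lambda(0)=0,\quad b_\Lambda'(0)=\beta_* .\tag{11}$$

Fix any $\kappa\in(0,1)$. Let $\tau_\Lambda$ be the first time at which $b_\Lambda/(\beta_*\tau)$ leaves $[\kappa,1/\kappa]$, with $\tau_\Lambda=\infty$ if $\Lambda=0$. For $\Lambda<0$ and small $\kappa$, this time lies well into the recollapse. By scaling, $\ell\equiv\Lambda\tau^{2n}$ is bounded for $\tau\le\tau_\Lambda$, and both $b_\Lambda/\tau$ and $b_\Lambda'$ equal $\beta_*+O(\ell)$. All constants below depend only on $V$, $\mathcal K$ and $\kappa$.

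**Theorem 1.** *There are $r,c,C>0$ such that, for $|\Lambda|\le r$ and $r$-admissible data, the equations (3)–(5) have a smooth solution for all $x\in\mathbb R^3$ and*

$$1\le\tau\le\tau_\Lambda,\qquad \epsilon\tau^q\le c .\tag{12}$$

*In this range the gradient expansions of $B,\gamma,h^i{}_j,\chi,p$ converge. The remainder after order $\epsilon^{2J}$ is at most $C\,[\epsilon^2\tau^{2q}/(2c^2)]^{J+1}$. Moreover*

$$|\zeta-\zeta^\infty|\le C\left(\tau^{-1}+\epsilon^2\right),\qquad |\Gamma_{ij}-\Gamma^\infty_{ij}|\le C\left(\tau^{-1}+\epsilon^2\tau^{2q}\right),\tag{13}$$

*where $\zeta^\infty(x)$ and $\Gamma^\infty(x)$ are the late time limits in the homogeneous universe with data $z(x)$ and $\Lambda=0$.*

The time $\tau$ is proportional to the number of oscillations, and $1/\tau$ measures their amplitude. While the inflaton dominates, $a\sim\tau^{(n+1)/3}$ and $H\sim\tau^{-n}$, so $\epsilon\tau^q\sim k/aH$.

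The proof begins with a single worldline, on which (5) and (7) are ordinary differential equations with a prescribed force $f$. Let $X(\theta)$ be a real solution of $X_{\theta\theta}+X^{2n-1}=0$ with $X_\theta^2/2+X^{2n}/(2n)=1$. It is periodic, and holomorphic on a strip $|\mathrm{Im}\,\theta|\le2\theta_0$. Write $\|f\|_1=\int_1^\tau|f|\,ds/s$.

**Lemma 1.** *For each $z_*\in\mathcal K$ there are $r_*,\tau_1,C$ with the following property. Let $\Lambda$ be real and $z,f$ complex, with $|\Lambda|$, $|z-z_*|$ and $\|f\|_1$ less than $r_*$, and let $\tau\le\tau_\Lambda$. Then the solution exists up to time $\tau$, is holomorphic in $(z,f)$, and satisfies:*

*(i) $B,\gamma^{\pm1},h^i{}_j,\chi,p$ and $\tau(E-1)$ are bounded by $C$, and $\mathrm{Re}\,B,\ \mathrm{Re}\,E\ge1/C$.*

*(ii) For $\tau\ge\tau_1$ one has $\chi=X(\tau+\vartheta)+u$, where $\vartheta,u$ are holomorphic in $(z,f)$, $|\mathrm{Im}\,\vartheta|\le\theta_0$, and $|\vartheta|+\tau(|\vartheta'|+|u|+|u'|)\le C$.*

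*(iii) If $f=0$, then $|B-b_\Lambda/\tau|+|h-(n+1)b_\Lambda'|+|\sigma|\le C\tau^{-1/2}$.*

*Proof.* Consider first the real orbit with $z=z_*$, $f=0$ and $\Lambda=0$, in proper time $t$. Let $\Sigma^2$ be the square of the traceless part of $K^i{}_j$. The constraint in (10) is preserved, and

$$K^2=3\rho+\tfrac32\Sigma^2,\qquad \dot K=3V-K^2,\qquad \dot\rho=-K\Pi^2,\qquad a^6\Sigma^2=\text{const}.$$

Thus $\rho$ does not increase and $a^6\rho$ does not decrease. The orbit is therefore global, with $K>0$ and $3\rho\le K^2\le C\rho$.

If $\rho$ had a positive limit, $\int\Pi^2dt$ would be finite. Since $\dot\Pi$ and $\ddot\Pi$ are bounded, $\Pi$ and $\dot\Pi$ would tend to zero. Then $V_\phi\to0$, so $\phi\to0$ and $\rho\to0$, a contradiction. Hence $\rho\to0$, $a\to\infty$ and $\int\sqrt\rho\,dt=\infty$.

The corrected density $\tilde\rho=\rho+K\phi\Pi/(n+1)=\rho\,[1+O(\phi)]$ satisfies

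$$\dot{\tilde\rho}=-K\,\frac{n\Pi^2+\phi V_\phi}{n+1}+O(K^2\phi\Pi)=-K\tilde\rho\left[\frac{2n}{n+1}+O(\phi)\right].\tag{14}$$

Since $2n/(n+1)<2$, this gives $a^6\rho\to\infty$, and so $\Sigma^2/\rho\to0$. Next, (5) gives

$$\frac{d\ln E}{dt}=K\left(\frac{2n}{n+1}-\frac{\Pi^2}{\rho}\right)-4n\sqrt\rho\,\sinh\frac{\ln E}{2}.$$

As $K\le C\sqrt\rho$, the function $\ln E$ is bounded. By (14), $e=\ln(b^{2n}\tilde\rho)$ obeys $\dot e=\sqrt\rho\,[o(1)-4n\sinh(e/2)]$, so $e\to0$. Consequently $E\to1$, $h\to\sqrt3$, $\sigma\to0$ and $\beta\to\beta_*$. Also $b\to\infty$, so $\tau\to\infty$ and $B\to\beta_*$, while $\chi$ and $p$ stay bounded.

To obtain rates, define

$$I=b(E-1)+\frac{h\chi p}{n+1},\qquad W=b(\chi U_\chi-2nU)=\lambda\chi^{2n+1}+O(1/b).$$

For any $f$ and $\Lambda$, eq. (7) gives

$$bE'=2n\beta E-hp^2+\frac{pf_0}{b},\qquad (\chi p)'=(n+1)p^2-2nE-\frac{W+(n+1)(E-1)\chi p}{b}+\frac{\chi f_0}{b^2}.$$

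The terms $hp^2$ cancel in $I'$, leaving

$$bI'=\left(\beta-2nE-\frac{h\chi p}{b}\right)\left(I-\frac{h\chi p}{n+1}\right)+\frac{\chi p\,bh'-hW}{n+1}+\left(p+\frac{h\chi}{(n+1)b}\right)f_0 .\tag{15}$$

On the real orbit the coefficient of $I$ tends to $\beta_*-2n<0$ and the other terms are bounded. Hence $I$ is bounded there.

Now allow complex $z,f$ and nonzero $\Lambda$. Put $\chi=AX(\theta)$, $p=A^nX_\theta(\theta)$ and $y=(B,I,h,\sigma)$. The Jacobian of $(A,\theta)\mapsto(\chi,p)$ is $-2nA^n$, and

$$\theta'=A^{n-1}+\frac{X_\theta}{2A}(\chi'-p)-\frac{X}{2nA^n}(p'+\chi^{2n-1}).$$

Take $\tau$ large and $y$ bounded, with $B$ away from zero. By the implicit function theorem, the definition of $I$ determines $A$ holomorphically, with

$$A^{2n}=1+\frac1b\left(I-\frac{hXX_\theta}{n+1}-\lambda X^{2n+1}\right)+O(\tau^{-2}).$$

The equations then take the form

$$\theta'=1+\frac{P_0(\theta,y,\ell)}{\tau}+\mathcal E,\qquad y'=\frac{P(\theta,y,\ell)}{\tau}+\mathcal E .\tag{16}$$

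Here $P_0,P$ are holomorphic and periodic in $\theta$, and $\mathcal E$ stands for terms $O(\tau^{-2}+|f|/\tau)$.

The means of $XX_\theta$, $X^{2n+1}X_\theta$ and $X^{2n+1}$ over a period vanish. The mean of $X^{2n}/(2n)$ is $1/(n+1)$, by the virial identity. So the mean of $P_0$ is $\bar P_0=(n-1)I/(2nB)$, and

$$\bar P=\left(\frac h{n+1}-B,\ \ \Big(\frac h{n+1}-2n\Big)\frac IB,\ \ \frac{3-h^2}{(n+1)B}+3\ell B^{2n-1},\ \ -\frac{h\sigma}{(n+1)B}\right).\tag{17}$$

Following the method of averaging [16], let $Z_0,Z$ be periodic $\theta$-primitives of $P_0-\bar P_0$ and $P-\bar P$. Then $\tilde\theta=\theta-Z_0/\tau$ and $\tilde y=y-Z/\tau$ satisfy (16) with $\bar P_0(\tilde y)$ and $\bar P(\tilde y,\ell)$ in place of $P_0$ and $P$.

By (11), $y_\Lambda=(b_\Lambda/\tau,\,0,\,(n+1)b_\Lambda',\,0)$ solves $\tau y'=\bar P$ exactly. At $\Lambda=0$ the Jacobian of $\bar P$ at this point has diagonal entries $-1,\ 1-2n/\beta_*,\ -2,\ -1$, all at most $-1$. Its only other entry is $1/(n+1)\le1/2$, so its Hermitian part is at most $-3/4$. A nonzero $\Lambda$ changes it by $O(\ell)$.

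Fix a small $\alpha\ll\kappa$. As long as $|y-y_\Lambda|\le\alpha$ and $|\mathrm{Im}\,\theta|\le\theta_0$, the difference $D=\tilde y-y_\Lambda$ obeys

$$|D|'\le\left(-\tfrac12+C|\ell|\right)\frac{|D|}{\tau}+C\left(\frac1{\tau^2}+\frac{|f|}{\tau}\right).\tag{18}$$

The integral $\int|\ell|\,d\tau/\tau$ is bounded. Integrating (18) from a large time $\tau_1$, and then integrating the equation for $\tilde\theta$, one finds

$$|y-y_\Lambda|+\int_{\tau_1}^\tau|y-y_\Lambda|\frac{ds}s+|\theta-\tau-\theta(\tau_1)+\tau_1|\le C\left(|y-y_\Lambda|(\tau_1)+\tau_1^{-1}+\|f\|_1\right),\tag{19}$$

with $C$ independent of $\tau_1$.

On the real orbit, the second component of (17) gives $I\to0$, so $y\to(\beta_*,0,\sqrt3,0)$. Choose $\tau_1$ large and then $r_*$ small. By continuous dependence on $[1,\tau_1]$, both $\mathrm{Im}\,\theta(\tau_1)$ and the right side of (19) are then as small as desired. The two assumptions made before (18) therefore never fail.

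The bounds on $\gamma^{\pm1}$ follow from (7), because $(|\sigma|+|E-1|)/\tau$ has a bounded integral. This proves (i), and (18) with $f=0$ gives (iii). Holomorphy follows from Picard iteration.

For (ii), define $\Theta$ by $\Theta'=1+\theta-\Theta$ and $\Theta(\tau_1)=\theta(\tau_1)$. Then $\mathrm{Im}\,\Theta$ is a weighted mean of earlier values of $\mathrm{Im}\,\theta$. The exact equation for $\theta$ gives $|\theta'-1|\le C(\tau^{-1}+|f|\tau^{-2})$, and hence

$$|\theta-\Theta|\le C\int_{\tau_1}^\tau e^{s-\tau}\left(\frac1s+\frac{|f|}{s^2}\right)ds\le\frac C\tau .$$

Put $\vartheta=\Theta-\tau$ and $u=\chi-X(\Theta)$. Then $\vartheta$ is bounded by (19). The functions $\vartheta'$, $u$ and $u'=p+\beta\chi/b-X_\theta(\Theta)\Theta'$ are $O(1/\tau)$. ∎

Next I couple the worldlines. Cover $\mathcal K$ by finitely many balls $|z-z_*|<r_*/4$, and let $r$ be the least of their radii. The following norm is of the kind used in abstract Cauchy–Kovalevskaya theorems [17]. For $T>1$ put

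$$\xi=(\tau/T)^q,\qquad d=1-|\mathrm{Im}\,x|-\xi,\qquad \|F\|=\sup\,\xi^{-2}d^{1/2}|F| .$$

The supremum is over $1\le\tau\le\tau_\Lambda$ and $d>0$. The continuous functions $F(\tau,x)$, holomorphic in $x$ and of finite norm, form a Banach space. Cauchy's estimate gives $|\partial F|\le C\xi^2d^{-3/2}\|F\|$, where $\partial$ is any spatial derivative. Changing the integration variable from time to $\xi$,

$$\int_1^\tau|F|\frac{ds}s\le C\xi\|F\|,\qquad \int_1^\tau|\partial F|\frac{ds}s\le C\xi d^{-1/2}\|F\| .\tag{20}$$

So there is $r_1>0$, independent of $T$, such that $\|F\|<r_1$ implies $\|F(\cdot,x)\|_1<r$. Lemma 1 then applies on every worldline, with data $z(x)$ and force $F(\cdot,x)$.

**Lemma 2.** *For $\|F\|<r_1$ these solutions satisfy, uniformly in $T$,*

$$|\partial(B,\gamma,\chi)|\le C,\qquad |\partial^2(B,\gamma,\chi)|\le Cd^{-1/2}.\tag{21}$$

*Proof.* The claim is local in $x$, so I work in one ball of Lemma 1. It suffices to treat $\psi=B$ and $\psi=\gamma_{ij}$, together with $\psi=\chi$ if $\tau\le2\tau_1$, and $\psi=\vartheta,u$ if $\tau>2\tau_1$. Put $\tau_-=\max(1,\tau/2)$. In every case $\psi(s)$ and $s\psi'(s)$ are bounded holomorphic functions of $(z,f)$ for $\tau_-\le s\le\tau$.

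Let $Y$ be either of them, and put $\Delta Y=Y(z,f)-Y(z,0)$. The term $Y(z(x),0)$ has bounded first and second derivatives. Cauchy's estimates in $(z,f)$ give $|\partial_z\Delta Y|\le C\|f\|_1$, and they bound the derivative of $\Delta Y$ with respect to $f$. The chain rule and (20), followed by Cauchy's estimate in $x$ on a disc of radius proportional to $d$, give

$$|\partial\Delta Y|\le C\xi d^{-1/2},\qquad |\partial^2\Delta Y|\le C\xi d^{-3/2}.\tag{22}$$

Now write

$$\Delta\psi(\tau)=\Delta\psi(\tau_-)+\int_{\tau_-}^\tau\Delta(s\psi')\,\frac{ds}{s}.$$

Integrating (22) in $\xi$ shows that the integral obeys (21). The first term vanishes if $\tau_-=1$. Otherwise $d(\tau_-)=d(\tau)+(2^q-1)\xi(\tau_-)$. So $\xi(\tau_-)\le Cd(\tau_-)$ and $d(\tau_-)\ge d(\tau)$, and (22) gives (21) for this term too. ∎

*Proof of Theorem 1.* Let $\mathcal F(F)$ be the expression (8) evaluated on these solutions, with $\epsilon^2$ replaced by a complex number $\mu$. By (6), it is $\mu\tau^{2q}$ times a sum of second derivatives, and products of two first derivatives, of $B,\gamma,\chi$. The coefficients are bounded. Lemma 2 therefore gives

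$$\|\mathcal F(F)\|\le C|\mu|T^{2q}\qquad\text{for }\|F\|<r_1 .$$

Choose $c$ so that the right side is at most $r_1/4$ when $|\mu|T^{2q}\le32c^2$. The map $\mathcal F$ is holomorphic. By Cauchy's estimate it has Lipschitz constant $1/3$ on the ball $\|F\|\le r_1/4$, so it has a unique fixed point there.

This fixed point is holomorphic in $\mu$, and it is real for real $\mu$ and $x$. Restriction to a smaller $T$ does not increase the norm, so the fixed points for different $T$ agree. They solve (5), (7) and (8), and these equations make the solution smooth.

Take $\mu=\epsilon^2$. The antisymmetric part of $g_{ik}K^k{}_j$ obeys a homogeneous linear ordinary differential equation, so it stays zero and (3) holds. Let $\mathcal G$ be the Einstein tensor minus the stress tensor. Eq. (3) says that the spatial part of $\mathcal G$ equals $\mathcal G_{\perp\perp}$ times the spatial metric. The Bianchi identity is then a homogeneous symmetric hyperbolic system for $\mathcal G_{\perp\perp}$ and $\mathcal G_{\perp i}$, so the constraints (4) propagate. Both steps are standard [18].

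At a given time $\tau$ choose $T=4^{1/q}\tau$, so that $d\ge1/4$ for $|\mathrm{Im}\,x|\le1/2$. On this strip every quantity in Lemma 1(i) is bounded and holomorphic in the disc $|\mu|\tau^{2q}<2c^2$. Cauchy's estimate gives the stated convergence and remainder.

It remains to prove (13). If $f^i{}_j$ is pure trace, $b\sqrt{\det\gamma}\,\sigma$ is constant. Then $\sigma=O(1/\tau)$, and $\tau^2\gamma'$ is bounded by (7). For $\mu=\Lambda=0$ this gives $\gamma=\Gamma^\infty+O(1/\tau)$.

For $\mu=0$ and $\Lambda\ne0$, regard $\Lambda b^{2n}\delta^i_j$ as a pure trace force, of norm $O(\ell)$. By the Schwarz lemma it changes $\tau^2\gamma'$ by $O(\ell)$ while $\ell$ is small. For larger $\ell$ the same estimate follows from boundedness. The resulting change of $\gamma$ is $O(\Lambda\tau^{2n-1})=O(1/\tau)$.

Passing from $\mu=0$ to $\mu=\epsilon^2$ changes $\gamma$ by $O(\epsilon^2\tau^{2q})$. Since $E=1+O(1/\tau)$, this proves the estimate for $\Gamma$. For the determinant, (7) gives

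$$\tau^2(\ln\det\gamma)'=2(n+1)\,\tau(E-1)/B .$$

This is again bounded and holomorphic in the disc. The change of $\ln\det\gamma$ is thus at most $C\epsilon^2\int_1^\tau s^{2q-2}ds$. For $n=1$ this is $O(\epsilon^2)$. For $n\ge2$ it is $O(\epsilon^2\tau^{2q-1})=O(1/\tau)$. ∎

The behaviour of $Q$ now follows. Its nonlinear version, due to Rigopoulos and Shellard [10] up to normalization, is

$$Q_i=\partial_i\phi-\frac{\Pi}{H}\,\partial_i\ln a .$$

The estimates above hold on a complex strip, so they can be differentiated in $x$. By (13) and Lemma 1(iii), $\partial_i\ln a=\partial_i\zeta^\infty+O(\tau^{-1/2}+\epsilon^2\tau^{2q})$. Also $\partial_i\phi=O(1/\tau)$ and $\Pi/H=3p/h$. Hence, for $\tau\ge\tau_1$ in the range (12), and as long as $b_\Lambda'\ge\kappa\beta_*$,

$$Q_i=-\frac{\sqrt3\,X_\theta(\tau+\vartheta)}{\sqrt{1+\Lambda b_\Lambda^{2n}}}\,\partial_i\zeta^\infty+O\left(\tau^{-1/2}+\epsilon^2\tau^{2q}\right).\tag{23}$$

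To this accuracy the amplitude of $Q_i$ is $\sqrt6\,|\partial_i\zeta^\infty|\,(1+\Lambda/\rho)^{-1/2}$. It is constant while the inflaton dominates. A cosmological constant changes it only through the background factor $\Pi/H$.

The comoving Bardeen parameter $-HQ_i/\Pi$ equals $\partial_i\zeta^\infty$ with the same error, plus a term $O(1/(\tau|p|))$. Its poles, found in [4,6], therefore affect a vanishing fraction of each period. The variable $\zeta$ of (9) has no poles.

Finally, I identify the gradient corrections to all orders.

**Theorem 2.** *Let $\Lambda=0$, and let $r$-admissible data converge uniformly on their strip as $\epsilon\to0$. Put $L=(c/\epsilon)^{1/q}$ and $\tau=Ls$. Then $L^{-2n}$ times the metric (2) converges, locally uniformly for $0<s\le1$ and $x\in\mathbb R^3$, to an exact solution of the Einstein equations for a perfect fluid with pressure $w\rho$. The limit is determined by the $\Gamma^\infty$ of the limiting data. If $S_{ij}$ is the traceless Ricci tensor of $\Gamma^\infty$, then*

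$$\Gamma_{ij}=\Gamma^\infty_{ij}-\frac{\epsilon^2(\beta_*\tau)^{2q}}{q(2q+1)\beta_*^2}\,S_{ij}+O(\epsilon^4\tau^{4q})+o(1)\tag{24}$$

*as $\epsilon\to0$ at fixed $s$.*

*Proof.* Put $m=\mu L^{2q}$, whose physical value is $c^2$. On the set $|m|s^{2q}<2c^2$, $|\mathrm{Im}\,x|<1/2$, the functions $Y=(B,\gamma,h^i{}_j)$ and $s\partial_sY$ are bounded, and holomorphic in $(m,x)$. A subsequence of $Y$ therefore converges locally uniformly, with all $x$-derivatives.

In the limit, $E\to1$ and $\partial\phi\to0$. Since $\vartheta$ is locally Lipschitz in $s$, uniformly in $L$, the function $U=X(Ls+\vartheta)^{2n}/(2n)+o(1)$ tends weakly to $1/(n+1)$. Put $\hat b=sB$, $N=\hat b^{n-1}$ and $g=\hat b^{2(n+1)/3}\gamma$. The limit solves

$$\begin{aligned}
&\partial_s\hat b=\frac h{n+1},\qquad \hat b\,\partial_s\gamma_{ij}=\gamma_{ik}\sigma^k{}_j+\gamma_{jk}\sigma^k{}_i,\\
&\hat b\,\partial_sh^i{}_j=\frac{\delta^i_j-hh^i{}_j}{n+1}+m\,\hat b^{n+1}\left(\nabla^i\nabla_jN-NR^i{}_j\right).
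\end{aligned}\tag{25}$$

Since $1/(n+1)=(1-w)/2$, these are the evolution equations for a fluid at rest in the slices, with density $\hat b^{-2n}$ and pressure $w\hat b^{-2n}$. At $m=c^2$ the constraints (4) converge to the constraints for this fluid.

To identify the limit, write $Y=\sum_jY_jm^j$. Cauchy's estimate gives $Y_j=O(s^{2qj})$. Lemma 1(iii) and the proof of (13) give $Y_0=(\beta_*,\Gamma^\infty,\delta^i_j/\sqrt3)$. Suppose that $Y_l\propto s^{2ql}$ for $l<j$. Then (25) gives

$$s\partial_sY_j=\mathcal LY_j+s^{2qj}G_j(x),$$

where $G_j$ is fixed by the lower orders and the matrix $\mathcal L(x)$ has eigenvalues $0,-1,-2$. No nonzero homogeneous solution is $O(s^{2qj})$ as $s\to0$. Hence $Y_j=s^{2qj}(2qj-\mathcal L)^{-1}G_j$.

The limit is thus unique, and the whole family converges. At first order,

$$(2q+1)\beta_*\,(\sigma_1)^i{}_j=-(\beta_*s)^{2q}S^i{}_j,\qquad q\beta_*\,\gamma_1=\Gamma^\infty\sigma_1,$$

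which gives (24). ∎

Neither term in the bound (13) for $\Gamma$ can be improved. By (24), the gradient term is attained unless $\Gamma^\infty$ has constant curvature. The term $1/\tau$ is present already in a homogeneous universe. There $E-1=[I-h\chi p/(n+1)]/b$ oscillates at that order, while $\gamma$ changes by only $O(\tau^{-2})$ in a period.

Eq. (23) agrees with the linear results of [4–6] while the inflaton dominates. It extends them to arbitrary amplitude and to every potential (1), and it shows that the constant amplitude found in [6] requires $|\Lambda|\ll\rho$. Theorem 1 supplies the remainder estimate that the nonlinear treatments [9–11] lack, and so justifies the $\delta N$ formula through the oscillations. The bound for $\zeta$ does not grow with $k/aH$, which is the counterpart of the exact fluid law of Langlois and Vernizzi [12]. Theorem 2 extends Turner's equation of state [19], and the linear fluid correspondence of [4,8], to nonlinear inhomogeneous spacetimes. The limiting series is the known quasi-isotropic expansion for a fluid [20]; what is proved here is that the oscillating field converges to it.

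The results concern one classical field without decay products, and I have not computed the constants. Analyticity makes the initial spectrum decay exponentially at short wavelengths. I expect, but have not proved, that some such condition is necessary for $n\ge2$, because self-resonance of sub-Hubble modes fragments the field [21]. The effect of that fragmentation on long wavelengths is not covered here.

&nbsp;

[1] A. H. Guth, Phys. Rev. D **23**, 347 (1981).

[2] L. Kofman, A. Linde and A. A. Starobinsky, Phys. Rev. D **56**, 3258 (1997).

[3] J. M. Bardeen, Phys. Rev. D **22**, 1882 (1980); M. Sasaki, Prog. Theor. Phys. **76**, 1036 (1986); V. F. Mukhanov, Sov. Phys. JETP **67**, 1297 (1988).

[4] H. Kodama and T. Hamazaki, arXiv:gr-qc/9608022.

[5] Y. Nambu and A. Taruya, Prog. Theor. Phys. **97**, 83 (1997); F. Finelli and R. Brandenberger, Phys. Rev. Lett. **82**, 1362 (1999).

[6] M. Bellini, *Gauge invariant metric perturbations during reheating*, arXiv preprint (August 2001).

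[7] K. Jedamzik, M. Lemoine and J. Martin, arXiv:1002.3039; R. Easther, R. Flauger and J. B. Gilmore, arXiv:1003.3011.

[8] J. A. R. Cembranos, A. L. Maroto and S. J. Núñez Jareño, arXiv:1509.08819.

[9] D. S. Salopek and J. R. Bond, Phys. Rev. D **42**, 3936 (1990); D. H. Lyth, K. A. Malik and M. Sasaki, JCAP **05**, 004 (2005).

[10] G. I. Rigopoulos and E. P. S. Shellard, arXiv:astro-ph/0306620.

[11] Y. Tanaka and M. Sasaki, arXiv:0706.0678; T. Hamazaki, arXiv:0811.2366.

[12] D. Langlois and F. Vernizzi, Phys. Rev. Lett. **95**, 091303 (2005).

[13] M. T. Algan, A. Kaya and E. S. Kutluk, arXiv:1502.01726.

[14] A. D. Rendall, arXiv:gr-qc/0611088; D. Fajman, G. Heißel and M. Maliborski, arXiv:2001.00252; G. Leon, A. Kozak and C. Michea, arXiv:2604.11987.

[15] H. Ringström, Invent. Math. **173**, 123 (2008); L. Bernhardt, arXiv:2508.15303.

[16] N. N. Bogoliubov and Y. A. Mitropolsky, *Asymptotic Methods in the Theory of Non-Linear Oscillations* (Gordon and Breach, 1961). The description by a slowly modulated phase follows G. B. Whitham, *Linear and Nonlinear Waves* (Wiley, 1974).

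[17] L. Nirenberg, J. Diff. Geom. **6**, 561 (1972); K. Asano, Proc. Japan Acad. A **64**, 102 (1988); R. E. Caflisch, Bull. Amer. Math. Soc. **23**, 495 (1990).

[18] S. Frittelli, Phys. Rev. D **55**, 5992 (1997); L. Andersson and A. D. Rendall, Commun. Math. Phys. **218**, 479 (2001).

[19] M. S. Turner, Phys. Rev. D **28**, 1243 (1983).

[20] E. M. Lifshitz and I. M. Khalatnikov, Adv. Phys. **12**, 185 (1963); G. L. Comer, N. Deruelle, D. Langlois and J. Parry, Phys. Rev. D **49**, 2759 (1994).

[21] P. B. Greene, L. Kofman, A. Linde and A. A. Starobinsky, Phys. Rev. D **56**, 6175 (1997); K. D. Lozanov and M. A. Amin, Phys. Rev. Lett. **119**, 061301 (2017).
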